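\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quasi-elastic Neutrino Scattering -- What Muon Data Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
The information contained in flux averaged muon distributions is characterized without a nuclear model or assumptions on form factors. The nuclear response is proved to be determined exactly in the region accessible at the highest energy above which three of the fluxes remain linearly independent. One or two beams always leave an infinite-dimensional ambiguity, which is constructed explicitly. For a single narrow beam of gamma shape the ambiguity in the mean energy transfer is evaluated with its sharp constant, with and without antineutrino data. Consequences for the axial mass problem are discussed.
\end{abstract}

\maketitle

\section{Introduction}

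Much of what is known about charged current quasi-elastic (CCQE) scattering on nuclei comes from the energy and angle of the muon in the reaction
\begin{equation}
\nu_\mu + A\rightarrow \mu^- + X ,
\end{equation}
where $A$ is an unpolarized nucleus at rest and $X$ is a hadronic state without mesons. The neutrino energy is not known event by event, so neither is the energy transfer. As a result, very different nuclear dynamics can fit the same data.

The best known example is the axial mass problem, reviewed by Sobczyk \cite{sobczyk}. MiniBooNE obtained $M_A=1.35\pm0.17$~GeV \cite{mb}, against about $1.03$~GeV from deuterium. Martini et al.\ attributed the excess to multinucleon ejection \cite{martini}, and a fit including this mechanism gave $M_A=1.077\pm0.027$~GeV \cite{nieves}. The conclusion of \cite{sobczyk} was that multinucleon events can imitate a large $M_A$, and that observables involving nucleons should be used to verify this. Later ab initio computations confirmed the importance of two-body currents \cite{lovato}. However, lattice QCD favors an axial form factor which falls more slowly than the deuterium fits \cite{meyer}, so form factor and nuclear uncertainties still have to be considered together \cite{simons}. All these comparisons are made within particular models.

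The role of the flux average was stressed in \cite{benhar,mec}, and it is known that the muon does not fix the energy of an individual event \cite{verma}. Two approaches aim to extract the nuclear response from distributions. In the PRISM method many off-axis fluxes are combined to approximate a narrow beam or the far detector flux \cite{nuprism,duneprism}. Hackett et al.\ fit neural network structure functions to data from one beam \cite{hackett1} or two beam modes \cite{hackett2}. On the basis of closure tests they argue that the extrapolation to another flux requires only that the same kinematical region be covered. In \cite{hackett1} they call for a mathematical study of this inverse problem.

In this paper the uniqueness question is answered for any finite set of fluxes. Three beams are sufficient (statement I) and necessary (statement II), and the region which they determine is found exactly. The muon mass and all kinematical limits are kept, and no combination of the fluxes has to be narrow. Statement III gives the size of the ambiguity left by one beam.\footnote{The closest mathematical results come from tomography. A symmetric tensor field of rank two is fixed by three moments of its ray transform, while a single transform misses potential fields \cite{sharafutdinov,abhishek}. The use of Holmgren's argument \cite{hormander} for support theorems is due to Boman and Quinto \cite{boman}. These ideas are used below. The theorems themselves assume polynomial or analytic weights and do not cover the fluxes considered here.}

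\section{Flux averaged cross section}

We work in the one-boson exchange approximation with $Q^2\ll M_W^2$. The sample may be inclusive, or selected by any condition on $X$ which is invariant under rotations. The beam has energy $E$ and points along the $z$ axis. The muon has mass $m$, energy $E_l$ and transverse momentum $p_T$. The energy and momentum transfers are $\omega=E-E_l\geq0$ and $q$. With $\kappa=E_l-p_z$ one has
\begin{equation}
u\equiv Q^2+m^2=2E\kappa,\qquad p_T^2=2E_l\kappa-\kappa^2-m^2 ,
\end{equation}
and therefore
\begin{equation}
E^2p_T^2=Q^2(E-E_+)(E-E_-),\qquad E_\pm=\frac{u(\omega\pm q)}{2Q^2}.
\label{threshold}
\end{equation}
Thus $E_+$ is the threshold for the transfer $(\omega,u)$. The region $E_+<E$ accessible at energy $E$ can be written as
\begin{equation}
{\cal A}(E)=\{\omega\geq0,\ \rho_E<E\},\qquad
\rho_E=\omega+\frac{u}{4E}+\frac{m^2E}{u}.
\end{equation}
It grows with $E$ and is empty for $E\leq m$. Its closure is compact and lies in $Q^2>0$.

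After absorbing constants in the usual five structure functions \cite{ls}, the cross section for $E>E_+$ is
\begin{align}
\frac{d^2\sigma}{d\omega\,du}
&=\frac1{E^2}\Big[uW_1+\big(2E(E-\omega)-\tfrac u2\big)W_2+\big(Q^2E-\tfrac{u\omega}2\big)W_3
+\tfrac{m^2u}{2}W_4-m^2EW_5\Big]\nonumber\\
&\equiv R_0+\frac{R_1}{E}+\frac{R_2}{E^2}.
\label{cross}
\end{align}
We call the triple $R_j(\omega,u)$ the {\it response}. It is {\it physical} if it comes from a positive semi-definite hadronic tensor. At fixed $W_4,W_5$ the map from $(W_1,W_2,W_3)$ to $R$ is invertible for $Q^2>0$. We treat $R_j\,d\omega\,du$ as locally finite measures, so sharp peaks are allowed. The {\it data} for a flux $\Phi$ are the distribution
\begin{equation}
D_\Phi(E_l,\kappa)=\int dE\;2E\,\Phi(E)\sum_{j=0}^2E^{-j}R_j(E-E_l,\,2E\kappa),
\label{data}
\end{equation}
known only where $p_T^2>0$.

Fluxes are assumed to have bounded support and to be piecewise analytic, with finitely many pieces, each analytic on a closed interval. This covers histograms, splines and their products with oscillation probabilities. We set $\Phi=0$ for $E<m$. Every nonzero flux then has an endpoint $e$ and an order $n$: it vanishes above $e$, and $\Phi(e-t)=c\,t^n(1+O(t))$ with $c\neq0$ as $t\to0^+$.

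Let ${\cal F}$ be the linear span of the measured fluxes. Functions with different pairs $(e,n)$ are linearly independent, so only finitely many pairs occur in ${\cal F}$. Gaussian elimination then gives a basis $\Phi_k$ with distinct pairs $(e_k,n_k)$ and $e_1\geq e_2\geq\dots$. We put $e_3=m$ if $\dim{\cal F}<3$. Otherwise $e_3$ is the supremum of the energies above which three of the fluxes are linearly independent.

The key observation is that (\ref{data}) is a convolution in the coordinates $\xi=(\omega,\ln u)$. For a flux with endpoint $e$, label the muon by the transfer it would have if the neutrino energy were $e$, that is by $\xi'=(e-E_l,\ln 2e\kappa)$. An event with $E=e-t$ has
\begin{equation}
\xi'=\xi+\gamma_e(t),\qquad \gamma_e(t)=\Big(t,\ \ln\frac e{e-t}\Big),
\end{equation}
and this displacement does not depend on $\xi$. Write $\gamma_k=\gamma_{e_k}$, and let $\mu_{kj}$ be the measure $\Phi_k(e_k-t)(e_k-t)^{-j}dt$ placed on the curve $\gamma_k$. Then
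\begin{equation}
D_{\Phi_k}=\sum_{j=0}^2\mu_{kj}*R_j\qquad\mbox{on the set }\rho_{e_k}<e_k .
\label{conv}
\end{equation}
The rest of the convolution is not observable.

Two facts about (\ref{conv}) will be needed. First, let $e\geq e_*$, $\xi\in{\cal A}(e_*)$ and $0\leq t\leq\omega$. Direct substitution gives
\begin{equation}
\rho_{e_*}(\xi)-\rho_{e_*}(\xi-\gamma_e(t))
=t\left[1+\frac{u}{4ee_*}-\frac{m^2e_*}{u(e-t)}\right].
\label{mono}
\end{equation}
The bracket is positive, because $m^2e_*/u<e_*-\omega\leq e-t$. A backward step along $\gamma_e$ therefore lowers $\rho_{e_*}$ and stays in ${\cal A}(e_*)$.

Second, take $d=2$ or $3$ fluxes with distinct pairs $(e_k,n_k)$, and restrict each $\mu_{kj}$ to $0\leq t\leq\delta_k$ with $\delta_k>0$. Let $K$ be the determinant of the matrix $(\mu_{kj})$, $0\leq j<d$, with convolution as the product. Put $\hat K(\zeta)=\int \exp(-\zeta\cdot\xi)K(d\xi)$. Suppose that a real vector $v$ satisfies $v\cdot\gamma_k(t)\geq ct$ on these intervals for some $c>0$. Then there are $\varepsilon,c',p>0$ such that
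\begin{equation}
|\hat K(\lambda\zeta)|\geq c'\lambda^{-p}
\quad\mbox{for all complex }\zeta\mbox{ with }|\zeta-v|\leq\varepsilon\mbox{ and all large real }\lambda .
\label{lower}
\end{equation}

To prove this, put $E_k=e_k-t_k$ and use the Vandermonde formula:
\begin{equation}
\hat K(\lambda\zeta)=\int\prod_k dt_k\,\Phi_k(E_k)\exp\big(-\lambda\zeta\cdot\gamma_k(t_k)\big)
\prod_{k<l}\Big(\frac1{E_l}-\frac1{E_k}\Big).
\end{equation}
(In this formula and the next, $l$ labels a flux.) For small $\varepsilon$ we have ${\rm Re}\,\zeta\cdot\gamma_k(t)\geq ct/2$. After the substitution $t_k=\tau_k/\lambda$, dominated convergence therefore applies uniformly in $\zeta$. A Vandermonde factor with $e_k\neq e_l$ tends to a nonzero constant, and one with $e_k=e_l$ behaves as $(\tau_l-\tau_k)/(\lambda e_k^2)$. The coefficient of the leading power of $\lambda$ thus factorizes into groups of fluxes with a common endpoint $e$. With $w=\zeta\cdot\gamma_e'(0)$, each group gives a nonzero constant times
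\begin{equation}
\det\left[\frac{(n_k+j)!}{w^{\,n_k+j+1}}\right]
=w^{-p'}\prod_k n_k!\prod_{k<l}(n_l-n_k),
\end{equation}
for an integer $p'$. The orders within a group are distinct, so this does not vanish, and (\ref{lower}) follows.

\section{Three beams}

{\bf I.} {\it If two responses give the same data for all measured fluxes, they coincide on ${\cal A}(e_3)$.}

\medskip
In particular, three fluxes which stay independent up to a common endpoint determine the response in the whole region which they probe.

Let $R$ be the difference of the two responses, set to zero outside ${\cal A}(e_1)$, and let $S$ be the union of the supports of the $R_j$. Suppose that $S$ meets ${\cal A}(e_3)$. The function $\rho=\rho_{e_3}$ then attains its minimum over $S$ at a point $\xi_0\in{\cal A}(e_3)$. We will show that $R$ vanishes near $\xi_0$, which is a contradiction.

{\it Local coordinates.} Let $v=\nabla\rho(\xi_0)$, and use the coordinates $x=v\cdot(\xi-\xi_0)$ and $y=\ln(u/u_0)$. Since $\rho-\rho(\xi_0)=x+O(y^2)$, there is $a>0$ such that $x+ay^2\geq0$ on $S$ near the origin. By (\ref{mono}), $v\cdot\gamma_k'(0)>0$ for $k=1,2,3$. For small $\delta$ the restrictions $\mu^\delta_{kj}$ of $\mu_{kj}$ to $t\leq\delta$ are therefore supported in a cone $|y|\leq bx$, and their determinant $K$ obeys (\ref{lower}).

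Put $\theta_0=\varepsilon/3$ and $y_0=\theta_0/4a$. Choose $r<y_0$ so small that $2abr<1$ and that $x+ay^2\geq0$ holds on $S$ in the disc of radius $r$. Let $T_j$ be the restriction of $R_j$ to this disc. Let $\Gamma$ be the set of sums of a point of $S$ in the closed disc and a vector $(x_2,y_2)$ in the cone. For any such sum,
\begin{equation}
x+ay^2\geq(1-2abr)\,x_2\geq0,\qquad x\geq-ar^2 .
\label{gamma}
\end{equation}

{\it Elimination of two components.} The measures $G_k=\sum_j\mu^\delta_{kj}*T_j$ vanish near the origin. Indeed, the full convolution (\ref{conv}) vanishes there, because $\xi_0\in{\cal A}(e_k)$. The omitted terms are supported on the compact set of points $\xi+\gamma_k(t)$ with $\xi\in S$, where either $t\geq\delta$ or $\xi$ is outside the open disc. This set does not contain $\xi_0$: for $t>0$ the point $\xi_0-\gamma_k(t)$ has either $\omega<0$ or, by (\ref{mono}), $\rho<\rho(\xi_0)$.

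By Cramer's rule, $H_j=K*T_j$ is a sum of convolutions of the $G_k$ with cofactors supported in the cone. By (\ref{gamma}), the origin can be reached in $\Gamma$ only with a zero cone vector. Hence $H_j$ has compact support in $\Gamma\setminus\{0\}$.

{\it Division by $K$.} Fix $j$ and a real number $\eta$, and consider
\begin{equation}
I(\lambda)=\int \exp\big(-\lambda(x+2ay^2)+i\eta y\big)\,dT_j
\end{equation}
for $\lambda\to+\infty$. Insert the representation
\begin{equation}
\exp(-2\lambda ay^2)=\sqrt{\frac\lambda{8\pi a}}\int d\theta\;\exp\big(\lambda(i\theta y-\theta^2/8a)\big).
\end{equation}
The range $|\theta|>\theta_0$ contributes $O(\exp[-\lambda a(2y_0^2-r^2)])$. In the remaining range we use $\hat T_j=\hat H_j/\hat K$ and obtain $\int \exp(-\lambda x+i\eta y)J(y)\,dH_j$, where
\begin{equation}
J(y)=\sqrt{\frac\lambda{8\pi a}}\int_{-\theta_0}^{\theta_0}
\frac{\exp\big(\lambda(i\theta y-\theta^2/8a)\big)}{\hat K\big(\lambda v-i(\lambda\theta+\eta)(0,1)\big)}\,d\theta .
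\end{equation}
By (\ref{lower}), for large $\lambda$ the factor $1/\hat K$ is analytic and $O(\lambda^p)$ in the disc $|\theta|\leq2\theta_0$.

Let $\tilde y={\rm sign}(y)\min(|y|,y_0)$. Replace the integration segment by the other three sides of the rectangle reaching ${\rm Im}\,\theta=4a\tilde y$. The real part of $i\theta y-\theta^2/8a$ is at most $-2a\tilde y^2$ on the horizontal side and at most $-2ay_0^2$ on the vertical sides. Therefore
\begin{equation}
|J(y)|\leq{\rm const}\cdot\lambda^{p+1/2}\exp(-2\lambda a\tilde y^2).
\end{equation}
By (\ref{gamma}), $x+2a\tilde y^2$ is positive on $\Gamma\setminus\{0\}$, so it has a positive minimum on the support of $H_j$. It follows that $I(\lambda)=O(\exp(-c_0\lambda))$, with $c_0>0$ independent of $\eta$.

A compactly supported measure on the line whose Laplace transform obeys this bound vanishes on $(-\infty,c_0)$.\footnote{The function $\exp(c_0\lambda)I(\lambda)$ is entire, of exponential type, and bounded on the imaginary axis and the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in the right half-plane, and the Paley--Wiener theorem gives the support.} Consequently $\int f(x+2ay^2)\exp(i\eta y)\,dT_j=0$ for every $\eta$ and every continuous $f$ supported below $c_0$. By uniqueness of the Fourier transform in $y$, the measure $T_j$ vanishes where $x+2ay^2<c_0$. This set is a neighborhood of $\xi_0$, so statement I is proved.

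\medskip
There is an explicit inversion when the response has compact support and the fluxes vanish below the largest threshold on this support. The whole convolution is then observable, and
\begin{equation}
\int \exp(\lambda E_l)(2\kappa)^s\,dD_{\Phi_k}=\sum_jF_{kj}\int \exp(-\lambda\omega)\,u^s\,dR_j ,
\end{equation}
with $F_{kj}=\int dE\,\Phi_k E^{-s-j}\exp(\lambda E)$. Since $\partial_\lambda F_{kj}=F_{k,j-1}$, the determinant of $F$ is, up to sign, the Wronskian of three independent entire functions of $\lambda$. It is not identically zero, so the transform of $R$ is obtained by inverting a $3\times3$ matrix.

\section{Invisible responses}

The region in statement I cannot be enlarged, and the number three cannot be lowered.

\medskip
{\bf II.} {\it Let $\xi_0$ have $\omega_0>0$ and $e_3<E_+(\xi_0)<e_1$. There is a smooth, compactly supported response $N$ with $N(\xi_0)\neq0$ whose data vanish for all measured fluxes. Its support can be confined to an arbitrarily small neighborhood of the sector}
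\begin{equation}
\omega\geq\omega_0,\qquad u\geq u_0,\qquad u/\omega\leq u_0/\omega_0 .
\label{sector}
\end{equation}

For one or two beams $e_3=m$, so this applies at every accessible point with $\omega_0>0$.

Choose $e_*$ with $\max(e_3,\omega_0)<e_*<E_+(\xi_0)$, and a small closed disc $B$ around $\xi_0$ on which $0<\omega<e_*<E_+$. Above $e_*$ the measured fluxes are combinations of $\Phi_1$ and possibly $\Phi_2$. If only $\Phi_1$ survives there, take $\Phi_2=(e_1-E)\Phi_1$. Cut both fluxes off below $e_*$. For a smooth function $g$ supported in $B$ define
\begin{equation}
N_j=\sum_{i,l=0}^2\epsilon_{jil}\;\mu_{1i}*\mu_{2l}*g ,
\label{null}
\end{equation}
where $\epsilon_{jil}$ is the antisymmetric symbol. Convolution is commutative, so $\sum_j\mu_{kj}*N_j=0$ for $k=1,2$. Hence the parts of the fluxes above $e_*$ give zero data.

The support of $N$ consists of points $\xi+\gamma_2(t_2)+\gamma_1(t_1)$ with $\xi\in B$ and $0\leq t_k\leq e_k-e_*$. If such a point were in ${\cal A}(e_*)$, two applications of (\ref{mono}) would put $\xi$ in ${\cal A}(e_*)$, contrary to the choice of $B$. So neutrinos with $E\leq e_*$ do not reach $N$ at all.

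Next, $N_2=K*g$, where $K$ is the determinant with $d=2$. Every point of the support of $K$ other than the origin has a positive first coordinate. If the origin were not in the support, $\hat K(\lambda,0)$ would decay exponentially, contradicting (\ref{lower}) with $v=(1,0)$. Therefore $g$ can be chosen so that $N_2(\xi_0)\neq0$.

Finally, multiply $N$ by a smooth function of $\omega$ which equals $1$ below $e_1-m$ and $0$ above $e_1$. This changes nothing in ${\cal A}(e_1)$. Both steps $\gamma_2$ and $\gamma_1$ increase $\omega$ and $u$. The first multiplies $u$ by $1+t_2/(e_2-t_2)\leq1+t_2/\omega$, because $e_2-t_2\geq e_*>\omega$. The second multiplies $u$ by $1+t_1/(e_1-t_1)\leq1+t_1/(\omega+t_2)$, because $\omega+t_1+t_2\leq e_1$. Thus $u/\omega$ does not increase. This gives (\ref{sector}) and proves statement II.

\medskip
If the true hadronic tensor is continuous and positive definite on the support of $N$, then $R+\epsilon N$ is physical for small $|\epsilon|$. Positivity therefore does not remove the ambiguity. Varying $\xi_0$ gives infinitely many independent modes. When $\xi_0$ lies on the quasi-elastic peak, the sector (\ref{sector}) covers the peak and the region of larger energy transfer, where multinucleon strength is expected.

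Statements I and II also settle the extrapolation to a new flux $\Psi$ of the same flavor, for example an oscillated one. {\it The data determine $D_\Psi$ for all responses if and only if $\Psi$ coincides for $E>e_3$ with an element of ${\cal F}$.}

The condition is sufficient, because the remainder of $\Psi$ probes only ${\cal A}(e_3)$. Suppose now that it fails. Since ${\cal F}$ has finite dimension, it then fails above some $e_*>e_3$. Enlarge ${\cal F}$, if necessary, to a space ${\cal F}'$ which above $e_*$ has dimension two and still does not contain $\Psi$. The span of ${\cal F}'$ and $\Psi$ has a third endpoint $e_3'>e_*$. Apply II to ${\cal F}'$ at a point with $e_*<E_+<e_3'$. The resulting $N$ has zero data for ${\cal F}'$ and is nonzero in ${\cal A}(e_3')$. By I, it has $D_\Psi\neq0$.

With one or two muon neutrino samples, then, the only model independent predictions are the linear combinations used in PRISM. Overlap of the kinematical regions is not sufficient. This does not contradict the closure tests of \cite{hackett1,hackett2}, which concern approximate agreement for a particular response and a particular family of fit functions.

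\section{Mean energy transfer}

We now find how large the ambiguity is for one beam. The natural quantity is the mean energy transfer $\langle\omega\rangle$ over events, which also fixes the mean bias of any neutrino energy estimator built from the muon. In this section only, we put $m=0$ and use the normalized gamma flux
\begin{equation}
\Phi_\alpha(E)\propto E^{\alpha-1}\exp(-\alpha E/\bar E),
\end{equation}
with mean $\bar E$ and relative width $\alpha^{-1/2}$.

For $m=0$, (\ref{cross}) has the standard helicity form
\begin{equation}
\frac{d^2\sigma}{d\omega\,du}=w_-f_-+w_0f_0+w_+f_+,\qquad
f_\pm=\Big(1-\frac{E_\pm}E\Big)^2,\quad f_0=\Big(1-\frac{E_+}E\Big)\Big(1-\frac{E_-}E\Big).
\end{equation}
Here $E_\pm=(\omega\pm q)/2$, $w_\mp=(u/q^2)(W_1\pm qW_3/2)$ and $w_0=2W_2-2uW_1/q^2$. A response is physical exactly when all three $w_h$ are non-negative. For a charge symmetric target and selection, the antineutrino response is obtained by exchanging $w_+$ and $w_-$.

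Let $U$ be a bounded open set whose closure lies in $\{\omega>0,\ u>0,\ E_+<\bar E\}$. Let the true $w_h$ be smooth, positive and integrable on $U$, and zero outside. Consider all physical responses supported in the closure of $U$ which give exactly the true data. They form a convex set with a fixed event rate, so their values of $\langle\omega\rangle$ fill an interval. Denote its length by $\Delta_\nu$. Denote by $\Delta_{\nu\bar\nu}$ the length which remains if charge symmetry is imposed and the antineutrino data for the same flux must also be reproduced.

\medskip
{\bf III.} {\it As $\alpha\to\infty$,}
\begin{equation}
\alpha\Delta_\nu\to\left\langle\frac{2qQ^2}{p_T^2}\right\rangle_{\bar E},\qquad
\alpha\Delta_{\nu\bar\nu}\to\left\langle\frac{2qQ^2}{p_T^2}\,\frac{z}{z^2+1}\,P\right\rangle_{\bar E}.
\label{limits}
\end{equation}
{\it The averages and $p_T$ refer to scattering at energy $\bar E$, and $z=(2\bar E-\omega)/q>1$. The factor $P\leq1$ is the fraction of the differential cross section at $\bar E$ which remains when both $w_\pm$ are replaced by their minimum.}

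\medskip
{\it Upper bounds.} Each $f_h$, set to zero below threshold, is bounded by $4$. It is also smooth and bounded away from zero near $\bar E$, uniformly on $U$. It therefore equals its first order Taylor polynomial at $\bar E$ up to $O((E-\bar E)^2)$, for all $E$. The flux has variance $\bar E^2/\alpha$ and third absolute central moment $O(\alpha^{-3/2})$. For a physical response with total cross section $\sigma(E)$, the event rate is then $\sigma(\bar E)(1+O(1/\alpha))$, and
\begin{equation}
\langle\omega\rangle=\bar E-\langle E_l\rangle+\frac{\bar E^2}{\alpha}\,\frac{\sigma'(\bar E)}{\sigma(\bar E)}+O(\alpha^{-3/2}).
\label{mean}
\end{equation}
Both estimates are uniform in the response. The data fix $\langle E_l\rangle$, so it remains to find the range of $\sigma'(\bar E)$.

Take any sequence of responses which reproduce the data, with $\alpha\to\infty$. Their total masses are bounded by the rate, so a subsequence converges weakly. The flux concentrates at $\bar E$, where the muon variables determine $(\omega,u)$. The limit therefore has the true differential cross section at $\bar E$.

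With neutrino data alone, the logarithmic derivative of this cross section in $E$ lies at each point between those of $f_-$ and $f_+$. By (\ref{threshold}) these differ by
\begin{equation}
\frac2{\bar E-E_+}-\frac2{\bar E-E_-}=\frac{2qQ^2}{\bar E^2p_T^2}.
\end{equation}
Together with (\ref{mean}), this gives the first upper bound.

Exchanging $w_+$ and $w_-$ amounts to replacing $E$ by $\omega-E$ in the quadratic polynomial $E^2\,d^2\sigma/d\omega\,du$. If antineutrino data are included, the change of this polynomial must vanish at both $\bar E$ and $\omega-\bar E$. The change of the cross section is then
\begin{equation}
\beta\,\frac{(E-\bar E)(E+\bar E-\omega)}{E^2}
=\beta\left[\frac{z^2+1}2f_0-\frac{z^2-1}4(f_++f_-)\right]
\label{beta}
\end{equation}
for some $\beta(\omega,u)$. Positivity requires
\begin{equation}
-\frac{2w_0}{z^2+1}\leq\beta\leq\frac{4\min(w_+,w_-)}{z^2-1},
\label{range}
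\end{equation}
and $\bar E^2\sigma'(\bar E)$ changes by $\int zq\beta\,d\omega\,du$. At $\bar E$ we have $f_\mp=q^2(z\pm1)^2/4\bar E^2$ and $f_0=q^2(z^2-1)/4\bar E^2=p_T^2/Q^2$. The length of the range (\ref{range}) is therefore $2PQ^2/[p_T^2(z^2+1)]$ times the differential cross section. This gives the second upper bound.

{\it Attainment.} We need changes of the response whose data vanish exactly at finite $\alpha$. Put $\Lambda=\partial_\omega-\alpha/\bar E$ and $\Theta=u\partial_u$. For smooth $g,h$ with compact support in $U$, let
\begin{equation}
N_0=\Lambda g,\qquad N_1=(\Theta+\alpha)g+\Lambda h,\qquad N_2=(\Theta+\alpha-1)h .
\label{gauge}
\end{equation}
At fixed $(E_l,\kappa)$ one has $d/dE=\partial_E+\partial_\omega+\Theta/E$, and hence
\begin{equation}
E\,\Phi_\alpha\sum_jE^{-j}N_j=\frac d{dE}\big[\Phi_\alpha\,(Eg+h)\big].
\end{equation}
The integral (\ref{data}) thus vanishes identically. If $\alpha g\to G$ and $\alpha h\to H$ together with their first derivatives, then
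\begin{equation}
\sum_jE^{-j}N_j\to\Big(\frac1E-\frac1{\bar E}\Big)\Big(G+\frac HE\Big),
\label{glimit}
\end{equation}
with uniform convergence of the coefficients. Every smooth, compactly supported change of the cross section which vanishes at $\bar E$ has this form. If it leaves all $w_h$ strictly positive, so does the exact mode (\ref{gauge}) with $g=G/\alpha$, $h=H/\alpha$ and $\alpha$ large.

For the first limit, transfer a fraction $\chi$ of the cross section at $\bar E$ to the component $f_+$, or to $f_-$. Here $0\leq\chi<1$ is smooth with compact support in $U$. Letting $\alpha\to\infty$ and then $\chi\to1$ attains both ends of the interval.

For the second limit, take a smooth, compactly supported $\beta$ strictly inside (\ref{range}), and put
\begin{equation}
\phi=\bar E^2\beta/\alpha^2,\qquad g=\Lambda\phi,\qquad h=-(\Theta+\alpha-1+\omega\Lambda)\phi .
\end{equation}
Substitution in (\ref{gauge}) gives $N_1+\omega N_0=0$, which means that $W_3$ is unchanged. The mode is then the same for neutrinos and antineutrinos, and both sets of data are preserved exactly. Here $G=-\bar E\beta$ and $H=-\bar E(\bar E-\omega)\beta$, so (\ref{glimit}) reduces to (\ref{beta}), and the response stays physical for large $\alpha$. Such functions $\beta$ approximate both ends of (\ref{range}) in $L^1$. This proves statement III.

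\section{Axial mass or multinucleon ejection?}

To apply statement I to fits, we need to know that it survives limits. {\it If the data of a sequence of physical responses converge weakly to the true data, the responses converge weakly to the true one on ${\cal A}(e_3)$.} Convergence is understood against continuous test functions of compact support.

To see this, take a point of ${\cal A}(e_1)$ and a small interval of energies above its threshold on which a measured flux is positive. Integration over this interval bounds the three coefficients of any non-negative expression (\ref{cross}). The responses are therefore locally bounded as measures, and every subsequence has a weak limit point. A test function for the data pulls back through (\ref{data}) to test functions on ${\cal A}(e_1)$, so every limit point has the true data. By I it equals the true response on ${\cal A}(e_3)$.

In the Fermi gas model, and in any impulse approximation with bounded nucleon momenta and removal energies, the response lies in a closed band of the $(\omega,Q^2)$ plane. The band does not depend on the form factors. Suppose that the true response has any strength in ${\cal A}(e_3)$ outside this band, as multinucleon models predict for the dip region. Then no form factors, dipole or otherwise, reproduce the muon distributions of the three beams, even as a limit. In principle such strength can thus be established without observing a nucleon. Statement I can also be applied separately in each bin of visible hadronic energy. It then determines the relation between visible energy and true energy transfer without an event generator.

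Statement III indicates the scale of the difficulty with one beam. Since $Q^2\geq p_T^2$, the leading term of $\Delta_\nu$ is at least $2\langle q\rangle$ times the squared relative width of the flux. As an illustration, for $\langle q\rangle=0.5$~GeV and a width of $30\%$ this is $90$~MeV. Displacing $20\%$ of the events by $250$~MeV, which is the order of a multinucleon effect, changes $\langle\omega\rangle$ by only $50$~MeV. Antineutrino data reduce the leading term at least twofold, and by a factor of about four or more at $q=0.5$~GeV and $\bar E=1$~GeV. These numbers use the asymptotic formula at a finite width and are not an analysis of any experiment.

The results have limitations. Statement I assumes exactly known fluxes and unbinned data. Its proof uses the upper ends of the spectra, and it gives no rate of convergence. The precision attainable with realistic errors is a separate question. Radiative and Coulomb corrections are omitted. Finally, what is determined is the total response. Dividing the strength under the quasi-elastic peak into one-body and two-body parts still requires theory.

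\section{Conclusions}

The confusion between a large axial mass and multinucleon ejection was found by comparing models. We have shown that flux averaged muon data from one or two beams have an exact, infinite-dimensional ambiguity, whatever the shapes of the beams. Three linearly independent beams remove it precisely in the region ${\cal A}(e_3)$, and this also decides which other fluxes can be predicted without a model. For one narrow beam of gamma shape, the ambiguity in the mean energy transfer is asymptotically $\langle2qQ^2/p_T^2\rangle$ times the squared relative width. Near detectors which take data at several off-axis angles supply the independent fluxes needed for a model independent fit of the response.

\begin{thebibliography}{99}
\bibitem{sobczyk} J.~T. Sobczyk, {\it Quasi-elastic Neutrino Scattering -- an Overview}, Proceedings of NuInt11 (2011).
\bibitem{mb} A.~A. Aguilar-Arevalo et al.\ (MiniBooNE), Phys. Rev. D {\bf 81}, 092005 (2010).
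\bibitem{martini} M. Martini, M. Ericson, G. Chanfray and J. Marteau, Phys. Rev. C {\bf 80}, 065501 (2009).
\bibitem{nieves} J. Nieves, I. Ruiz Simo and M.~J. Vicente Vacas, Phys. Lett. B {\bf 707}, 72 (2012).
\bibitem{lovato} A. Lovato, J. Carlson, S. Gandolfi, N. Rocco and R. Schiavilla, Phys. Rev. X {\bf 10}, 031068 (2020).
\bibitem{meyer} A.~S. Meyer, A. Walker-Loud and C. Wilkinson, Annu. Rev. Nucl. Part. Sci. {\bf 72}, 205 (2022).
\bibitem{simons} D. Simons et al., arXiv:2210.02455.
\bibitem{benhar} O. Benhar, {\it Unraveling the Flux-Averaged Neutrino-Nucleus Cross Section}, arXiv:2106.11228.
\bibitem{mec} M. Martini, M. Ericson and G. Chanfray, Phys. Rev. D {\bf 85}, 093012 (2012).
\bibitem{verma} S.~K. Verma, arXiv:2512.21505.
\bibitem{nuprism} S. Bhadra et al.\ (nuPRISM), arXiv:1412.3086.
\bibitem{duneprism} {\it Towards mono-energetic virtual $\nu$ beam cross-section measurements: A feasibility study of $\nu$-Ar interaction analysis with DUNE-PRISM}, arXiv:2509.07664.
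\bibitem{hackett1} D.~C. Hackett, J. Isaacson, S.~W. Li, K. Tame-Narvaez and M.~L. Wagman, arXiv:2412.16303.
\bibitem{hackett2} D.~C. Hackett, J. Isaacson, S.~W. Li, K. Tame-Narvaez and M.~L. Wagman, arXiv:2610.30338.
\bibitem{sharafutdinov} V.~A. Sharafutdinov, {\it Integral Geometry of Tensor Fields}, VSP, 1994.
\bibitem{abhishek} A. Abhishek and R.~K. Mishra, arXiv:1704.02010.
\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{boman} J. Boman and E.~T. Quinto, Duke Math. J. {\bf 55}, 943 (1987).
\bibitem{ls} C.~H. Llewellyn Smith, Phys. Rep. {\bf 3}, 261 (1972).
\end{thebibliography}

\end{document}
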